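\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathcal{P}}

\title{Finite-time blow-up of the one-dimensional motion of the polytropic ideal gas with Chapman--Enskog coefficients and a smooth force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional compressible Navier--Stokes system with viscosity and heat conductivity proportional to $\theta^\alpha$, where $\theta$ is the temperature. Let $1/2<\alpha<1$, which is the whole range between hard spheres and Maxwellian molecules. We prove that every smooth solution, with stress-free or fixed ends, can be driven to a singularity by a body force which is $C^\infty$ in the mass coordinate and in time, up to and including the singular time. At a prescribed point the temperature tends to zero and the density to infinity, although the gas is thermally insulated. For every $\alpha>1/2$ the temperature can be driven to zero by a force whose first Eulerian derivatives lie in $L^p$, for any given $p<\infty$. Neither singularity can occur when the viscosity is constant.
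\end{abstract}
\noindent{\bf Keywords:} Compressible Navier--Stokes system; Temperature-dependent viscosity; Degenerate heat conductivity; Stress-free; Blow-up

\section{Introduction}

In Lagrangian mass coordinates, a viscous heat-conducting polytropic ideal gas subject to a body force $f=f(x,t)$ obeys
\begin{gather}
u_t=v_x,\label{e1}\\
v_t=\left(-R\frac{\theta}{u}+\mu\frac{v_x}{u}\right)_x+f,\label{e2}\\
c_\nu\theta_t=-R\frac{\theta v_x}{u}+\mu\frac{v_x^2}{u}+\left(\frac{\kappa\theta_x}{u}\right)_x.\label{e3}
\end{gather}
Here $x\in(0,1)$, the unknowns $u>0$, $v$, $\theta>0$ are the specific volume, the velocity and the absolute temperature, and $R,c_\nu$ are positive constants. We prescribe $(u,v,\theta)$ at $t=0$ and impose either the stress-free conditions
\begin{equation}\label{free}
-R\frac{\theta}{u}+\mu\frac{v_x}{u}=0,\quad \theta_x=0\qquad\text{at }x=0,1,
\end{equation}
or the conditions of a fixed tube,
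\begin{equation}\label{wall}
v=0,\quad\theta_x=0\qquad\text{at }x=0,1.
\end{equation}
The transport coefficients are
\begin{equation}\label{coef}
\mu=\tilde\mu\theta^\alpha,\qquad\kappa=\tilde\kappa\theta^\beta,\qquad \tilde\mu,\tilde\kappa>0.
\end{equation}
For an intermolecular potential $r^{-k}$, the Chapman--Enskog expansion gives $\alpha=\beta=\frac12+\frac2k$, see \cite{CC}. The exponent is $1/2$ for hard spheres and $1$ for Maxwellian molecules.

For $\alpha=\beta=0$, global existence with large data is due to Kazhikhov and Shelukhin \cite{KS}; see also \cite{AZ}. Nagasawa \cite{N} found the large-time behavior under \eqref{free}. The case $\alpha=0$, $\beta>0$ was treated by Jenssen--Karper \cite{JK}, Pan--Zhang \cite{PZ} and Huang--Shi \cite{HS}, and Cai--Peng--Peng \cite{CPP} extended Nagasawa's theorem to it. For models with a body force in the mass coordinate, see \cite{Z,DZ}.

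All these works use a viscosity independent of the temperature, and the central question is whether global regularity persists for the physical law \eqref{coef}. Liu--Yang--Zhao--Zou \cite{LYZZ} proved this when the adiabatic exponent is close to $1$. The results in \cite{WaZ,SZZ,WZ1,WZ2} require $\alpha$ to be small in terms of the data. For the stress-free problem, the most recent of them reads as follows.

\begin{proposition}[\cite{WZ1}]
Let $f=0$ and $\beta\ge0$, and let the initial data belong to $H^1(0,1)$, with positive specific volume and temperature. There is $\alpha_0>0$, depending on the data, such that for $0\le\alpha\le\alpha_0$ the problem \eqref{e1}--\eqref{free}, \eqref{coef} has a unique global strong solution. It approaches a uniformly expanding state at an algebraic rate.
\end{proposition}

The goal of this paper is to show that, in the presence of a force, global regularity fails for every inverse power potential. By a smooth solution we mean a $C^\infty$ solution, up to $x=0,1$ and $t=0$, with $u,\theta>0$. An $L^2$ estimate for differences shows that it is determined by its initial data and by $f$. The Eulerian coordinate $y$ is defined by $y_x=u$, $y_t=v$, and $\tilde f(y,t)$ denotes the force as a function of $(y,t)$.

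\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
\beta>0,\qquad|\beta-1|<\alpha .
\end{equation}
Let $(u^0,v^0,\theta^0)$ be any smooth solution on $[0,1]\times[0,T]$ of \eqref{e1}--\eqref{e3}, \eqref{coef} with $f=0$, satisfying \eqref{free} or \eqref{wall}. Let $x_0\in(0,1)$ and $T'\in(0,T)$. Then there is a force $f$ on $[0,1]\times[0,T]$ with the following properties. It vanishes for $t\le T'$ and is smooth for $t<T$. Both $f$ and $\tilde f$ are H\"older continuous up to $t=T$. The solution with this force and the same initial and boundary conditions is smooth for $t<T$, its velocity and temperature are bounded, and
\begin{equation}\label{zero}
\lim_{t\to T}\theta(x_0,t)=0 .
\end{equation}
In addition, each of the following can be arranged.
\begin{enumerate}
\item[(i)] If $\beta<1$, in particular if $1/2<\alpha=\beta<1$, then
\[
f\in C^\infty([0,1]\times[0,T])\qquad\text{and}\qquad\lim_{t\to T}u(x_0,t)=0 .
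\]
\item[(ii)] If $\alpha=\beta>1/2$ and $1\le p<\infty$ is given, then
\[
\sup_{0\le t<T}\left(\|\tilde f_y(\cdot,t)\|_{L^p}+\|\tilde f_t(\cdot,t)\|_{L^p}\right)<\infty ,
\]
and $u(x_0,t)\to0$ as $t\to T$ if $\alpha\le1$.
\end{enumerate}
\end{theorem}

\begin{remark}
There is no restriction on $R,c_\nu,\tilde\mu,\tilde\kappa$. The solution $(u^0,v^0,\theta^0)$ may be a constant state at rest, or a uniformly expanding state of the stress-free problem. The force is not small in general. However, the symmetry $(u,v,\theta,f)\mapsto(\lambda u,v,\theta,f/\lambda)(x,t/\lambda)$ gives data for which the force in (i) is arbitrarily small in any given $C^k$ norm.
\end{remark}

\begin{remark}
The singularity is caused by the dependence of $\mu$ on $\theta$. Indeed, let $\alpha=0$, assume \eqref{free}, and let $f$ be bounded. Then the energy is bounded on bounded time intervals, and
\[
\tilde\mu(\log u)_t\ge\partial_t\int_0^xv\,dx'-\int_0^xf\,dx',\qquad
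c_\nu\theta_t-\left(\frac{\kappa\theta_x}{u}\right)_x\ge-\frac{R^2\theta^2}{4\tilde\mu u}.
\]
So $u$, and then $\theta$, stay away from zero. For $\beta=1$, on the other hand, Theorem \ref{main} applies to every $\alpha>0$.
\end{remark}

\begin{remark}
We do not decide whether blow-up occurs with $f=0$, or with a force that is smooth in the Eulerian coordinate. We also make no claim for hard spheres. The theorem does show that a proof of global regularity for $f=0$ and $1/2<\alpha=\beta<1$ would have to use a property that is destroyed by a smooth force $f(x,t)$.
\end{remark}

We are not aware of an earlier blow-up result for \eqref{e1}--\eqref{e3} from smooth positive data. The implosions in \cite{MRRS,GH} are three-dimensional and rely on radial focusing. The idea of building a singular flow first and defining the force as the residual of the momentum equation comes from the work on incompressible fluids by C\'ordoba and Mart\'inez-Zoroa \cite{CM} and by OpenAI, see \cite{LR}. Our mechanism is different, and is thermodynamic.

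To prove Theorem \ref{main}, we first reduce it to a scalar equation. Since $\alpha+\beta>1$, a rescaling of $t,v,\theta,f$ brings \eqref{e1}--\eqref{e3} to the form
\begin{gather}
u_t=v_x,\qquad v_t=A\sigma_x+f,\qquad\sigma\triangleq\frac{\theta^\alpha u_t-\theta}{u},\label{mom}\\
\PP_u[\theta]\triangleq c\frac{\theta_t}{\theta}+\frac{u_t}{u}-\frac1\theta\left(\frac{\theta^\beta\theta_x}{u}\right)_x-\theta^{\alpha-1}\frac{u_t^2}{u}=0,\label{heat}
\end{gather}
where $c=c_\nu/R$ and $A>0$ is a constant. We translate $x$ so that $x_0=0$ and the interval is $\Omega=(x_-,x_+)$. We shall prescribe $u$, solve \eqref{heat} with $\theta_x(x_\pm,t)=0$, and read off $v$ and $f$ from \eqref{mom}.

We use the following facts about \eqref{heat}, for positive $u$ which is smooth in $x$ and has $u_t$ H\"older continuous. The first two are classical, see \cite[Chapters III--V]{LSU}.
\begin{enumerate}
\item[(P1)] The Neumann problem has a unique classical solution, which continues as long as $\theta$ stays in a compact subset of $(0,\infty)$.
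\item[(P2)] Suppose that $u^{\pm1}$, $\theta^{\pm1}$ and $u_t$ are bounded in a cylinder. Then $\theta$ is H\"older continuous in smaller cylinders, up to the top and up to a Neumann boundary, with exponent and norm depending only on these bounds. The Schauder estimates then give $\theta$ two more parabolic derivatives than $u_x$ and $u_t$.
\item[(P3)] If a solution $\theta$ first touches a function $\vartheta$ from below, at an interior point or at an end where $\vartheta_x=0$, then $\PP_u[\vartheta]\le0$ at that point. If it first touches from above, then $\PP_u[\vartheta]\ge0$.
\end{enumerate}
Fact (P3) follows by comparing derivatives at the point of contact.

We now describe the strategy. By \eqref{heat}, expansion cools the gas only if $u_t<\theta^{1-\alpha}$; at higher speeds viscous heating wins. So for $\alpha\le1$ adiabatic expansion cannot reach $\theta=0$ in finite time, and entropy must be removed from the point $x_0$. We do this by a refrigerator of shrinking size. A dense core, of almost uniform temperature, gives its heat to a thin shell that expands. The shell then continues to expand adiabatically until it is light enough to insulate the core, and is left behind, while a new shell forms further inside. Viscous heating is negligible as long as the mass of the core is much larger than $\theta^{(\alpha+\beta-1)/2}$. This is where $\alpha+\beta>1$ enters. The pressure in the core is comparable to $\theta^{1-\beta}$ times a power of its mass. For $\beta<1$ we cool faster than any power of the mass, so the stress vanishes to infinite order and the force is smooth.

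Section 2 constructs the cooling profile and its barriers. Section 3 inserts it into the given solution and bounds the temperature. Section 4 estimates the force.

\section{The cooling profile}

In this section the variables are $z\in[-1,1]$ and $\tau<0$, and the singular point is $(0,0)$. Fix $a>0$ with
\begin{equation}\label{a}
(\alpha+\beta-1)a>2,\qquad a\beta>1,\qquad a(\beta-1)<1 .
\end{equation}
If $\beta\le1$, any large $a$ will do. If $\beta>1$, then by \eqref{range} we can take $a$ slightly below $1/(\beta-1)$. Put $m=c+\beta$, and let $\varepsilon>0$ be so small that
\begin{equation}\label{eps}
(\alpha+\beta-1)a>2+5\varepsilon,\qquad a\beta>1+7\varepsilon,\qquad\delta\triangleq4\varepsilon/m\le a .
\end{equation}
Let $b=1$ for the proof of (i), and $b=0$ otherwise. For $s\ge0$ set
\[
g(s)=as+b\big((1+s)^{3/2}-1\big),\qquad G(s)=g(s)+\delta s,\qquad\Phi(s)=mg'(s)-2+3\varepsilon .
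\]
Then $g'\ge a$, and every derivative of $g$ is $O(\sqrt{1+s})$.

We fix three smooth functions:
\begin{itemize}
\item $\Psi$ is convex, with $\Psi(r)=0$ for $r\le0$ and $\Psi(r)=r-1$ for $r\ge2$;
\item $\zeta$ is even, supported in $(-1,1)$, equal to $1$ near $0$, and $\int\zeta=0$;
\item $J$ is nondecreasing, with $J(r)=r$ for $r\le1/2$ and $J(r)=1$ for $r\ge3/2$.
\end{itemize}
Given a large number $s_0$, put $T_0=e^{-\varepsilon s_0}$ and define $s=s(\tau)$ by $e^{-\varepsilon s}=T_0J(|\tau|/T_0)$. Thus $s=s_0$ for $\tau\le-3T_0/2$, we have $e^{-s}=|\tau|^{1/\varepsilon}$ near $\tau=0$, and
\begin{equation}\label{clock}
|s^{(k)}(\tau)|\le C_ke^{k\varepsilon s},\qquad k\ge1 .
\end{equation}
With $X=\log(1/|z|)$, define
\begin{gather}
\log\Theta^\sharp=-g(s)+\Psi\big(g(s)-G(X)\big),\qquad S=-\int_0^s\Phi(r)\,\zeta(ze^r)\,dr,\label{def1}\\
D=(\Theta^\sharp)^me^{-S},\qquad\Theta=\Theta^\sharp e^{-\Psi(g(s_0)-G(X))},\qquad U=\frac{\Theta^\beta}{D}.\label{def2}
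\end{gather}
These functions are smooth for $\tau<0$ and even in $z$. The function $U$ will be the specific volume, $\Theta$ the approximate temperature and $D$ the thermal diffusivity. Up to a function of $z$, the entropy $c\log\Theta+\log U$ equals $S$.

Let $\Theta_0=e^{-g(s_0)}$. Then $\Theta\le\Theta_0$. For $s_0$ large, we have $\Theta=\Theta_0$ and $U=U_0(z)$, independent of $\tau$, whenever $\tau\le-3T_0/2$ or $|z|\ge1/4$. Near any point $(z,0)$ with $z\ne0$, both $\Theta$ and $U$ are independent of $\tau$.

Set
\[
h=\min\{s,X\},\qquad\varrho=e^{-h}=\max\{|z|,e^{-s}\}.
\]
We write $P\preceq Q$ if $|P|\le Ce^{C\sqrt h}Q$, with $C$ independent of $z$, $\tau$ and $s_0$. If $P\preceq\varrho^\eta$ for some $\eta>0$, then $P$ is bounded and tends to zero with $\varrho$, uniformly in $s_0$.

\begin{lemma}\label{prof}
We have
\begin{gather}
\Theta\le e^{-g(h)},\qquad D\preceq\varrho^{2-3\varepsilon},\qquad D^{-1}\preceq\varrho^{-2-\varepsilon},\label{size}\\
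\partial_z^j\partial_\tau^k\log\Theta\preceq\varrho^{-j-2\varepsilon k},\qquad\partial_z^j\partial_\tau^k\log D\preceq\varrho^{-j-2\varepsilon k}\qquad(j+k\ge1).\label{der}
\end{gather}
Moreover:
\begin{enumerate}
\item[(a)] if $|z|\le e^{-s_0}$, then $\Theta\ge e^{-g(h)-\delta h-1}$;
\item[(b)] if $|z|\le e^{-s}$, then $\Theta_z=0$, $D^{-1}\preceq\varrho^{-2+3\varepsilon}$ and $D_\tau/D\preceq\varrho^{-\varepsilon}$;
\item[(c)] on the support of $\Theta_z$, we have $D\preceq\varrho^{2+\varepsilon}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The factor $\zeta(ze^r)$ equals $1$ for $r\le X-C$ and vanishes for $r\ge X$. Hence
\begin{equation}\label{S}
S=-mg(h)+(2-3\varepsilon)h+O(\sqrt{1+h}).
\end{equation}
Since $r_+-1\le\Psi(r)\le r_+$, we also have
\begin{equation}\label{Th}
-1\le\log\Theta^\sharp+\min\{g(s),G(X)\}\le0 .
\end{equation}
The minimum lies between $g(h)$ and $g(h)+\delta h$. It equals $g(h)$ if $|z|\le e^{-s}$. It equals $g(h)+\delta h$ if $g(s)\ge G(X)$, and this holds on the support of $\Theta_z$. Furthermore $\Theta\le\Theta^\sharp$, with equality for $|z|\le e^{-s_0}$. As $m\delta=4\varepsilon$, the relations \eqref{S} and \eqref{Th} give \eqref{size}, (a), (c) and the first two claims of (b).

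We turn to the derivatives. Differentiation under the integral gives $\partial_z^jS\preceq e^{jh}$, because only $r\le h$ contributes. Time derivatives of $S$ vanish unless $|z|\le e^{-s}$, and there $\partial_z^j\partial_\tau^kS\preceq\varrho^{-j-\varepsilon k}$ by \eqref{clock}.

Derivatives in $z$ of the two terms containing $\Psi$ vanish unless $X\le s$, that is, unless $\varrho=|z|$, and $\partial_z^jG(X)\preceq|z|^{-j}$ there. Time derivatives of $\log\Theta^\sharp$ vanish unless $g(s)\le G(X)+2$. In that case $a(s-X)_+\le\delta X+2$, so $s\le2h+2/a$, and \eqref{clock} gives $|s^{(k)}|\le C_k\varrho^{-2\varepsilon k}$. This proves \eqref{der}. For $|z|\le e^{-s}$ we have $\log\Theta^\sharp=-g(s)$ and $h=s$, which gives the last claim of (b).
\end{proof}

Since $g(h)\ge ah$, Lemma \ref{prof} gives $\partial_\tau^kU\preceq\varrho^{a\beta-2-(2k+1)\varepsilon}$. Therefore, by \eqref{eps},
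\begin{equation}\label{vol}
\int_{-1}^1|\partial_\tau^kU|\,dz\le C,\qquad0\le k\le3 .
\end{equation}

Next we introduce the entropy flux and the small temperature correction which carries it:
\[
F=-s'(\tau)\,\Phi(s)\,e^{-s}\int_0^{ze^s}\zeta(r)\,dr,\qquad\phi=\int_{-1}^z\frac FD\,dz' .
\]
Since $\int\zeta=0$ and $F/D$ is odd, both $F$ and $\phi$ are supported in $|z|\le e^{-s}$. Thus
\begin{equation}\label{bal}
c\frac{\Theta_\tau}{\Theta}+\frac{U_\tau}{U}=S_\tau=F_z,\qquad F=D\phi_z,\qquad\phi\,\Theta_z=F\,\Theta_z=0 .
\end{equation}
We have $F\preceq\varrho^{1-\varepsilon}$, $F_z\preceq\varrho^{-\varepsilon}$ and $F_\tau\preceq\varrho^{1-2\varepsilon}$. Together with Lemma \ref{prof}(b), this yields
\begin{equation}\label{phi}
\phi\preceq\varrho^{2\varepsilon},\qquad\phi_\tau\preceq\varrho^{\varepsilon},\qquad\phi F_z\preceq\varrho^{\varepsilon}.
\end{equation}
For a positive function $\lambda(\tau)$, define
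\begin{equation}\label{bar}
\theta_\lambda=\Theta\left(\lambda^{1+\beta}+(1+\beta)\lambda\phi\right)^{1/(1+\beta)} .
\end{equation}

\begin{lemma}\label{barrier}
For each $\Lambda\ge1$ there is $C_*$, independent of $s_0$, such that the following holds for all large $s_0$. If $(4\Lambda)^{-1}\le\lambda\le4\Lambda$, then $\frac12\lambda\Theta\le\theta_\lambda\le2\lambda\Theta$ and
\begin{equation}\label{res}
\left|\PP_U[\theta_\lambda]-c\frac{\lambda'}{\lambda}\right|\le\frac c2\left|\frac{\lambda'}{\lambda}\right|+C_* .
\end{equation}
\end{lemma}
\begin{proof}
Write $\theta_\lambda=\lambda\Theta r$, where $r^{1+\beta}=1+(1+\beta)\lambda^{-\beta}\phi$. On the support of $\phi$ we have $\varrho\le e^{-s_0}$, so $\sup|\phi|\to0$ as $s_0\to\infty$ by \eqref{phi}. Hence $1/2\le r\le2$ and
\[
|r-1|\le C|\phi|,\qquad|r_\tau|\le C|\phi_\tau|+C|\phi||\lambda'/\lambda| .
\]
By \eqref{bal}, the heat flux is
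\[
\frac{\theta_\lambda^\beta\,\partial_z\theta_\lambda}{U}=\lambda^{1+\beta}D\Theta_z+\lambda\Theta F .
\]
Using \eqref{bal} again, we obtain
\[
\PP_U[\theta_\lambda]=c\frac{\lambda'}{\lambda}+c\frac{r_\tau}{r}+\left(1-\frac1r\right)F_z-\frac{\lambda^\beta}{r}\frac{(D\Theta_z)_z}{\Theta}-(\lambda r)^{\alpha-1}\frac{\Theta^{\alpha+\beta-1}}{D}\left(\frac{U_\tau}{U}\right)^2 .
\]
By \eqref{phi}, the second and third terms are bounded by $\frac c2|\lambda'/\lambda|+C$ if $s_0$ is large. The fourth is $\preceq\varrho^\varepsilon$ by \eqref{der} and Lemma \ref{prof}(c). The last is $\preceq\varrho^{(\alpha+\beta-1)a-2-5\varepsilon}$ by \eqref{size} and \eqref{der}, and this exponent is positive by \eqref{eps}.
\end{proof}

\section{Bounds of the temperature}

The profile has to start from a cold gas. We therefore compress a very small slab around $x=0$, letting the heat escape. The slab is then so dense that it evolves much faster than its surroundings. We cool it by adiabatic expansion, and finally run the profile inside it.

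Choose $\Lambda_0$ with $\Lambda_0^{-1}\le\theta^0\le\Lambda_0$, and set $\Lambda=5\Lambda_0$ and $W=2\Lambda^{|1-\alpha|}$. Fix $s_0$ so large that Lemma \ref{barrier} holds and
\begin{equation}\label{s0}
T_0\le1,\qquad 4T_0(C_*+1)/c\le1/4 .
\end{equation}
A small number $d$ with $2d<T-T'$ will be fixed in Lemma \ref{first}. The last parameter is a large number $\Gamma$. In this section $C$ may depend on all the earlier choices but not on $\Gamma$, and $o(\cdot)$ refers to $\Gamma\to\infty$. Put
\begin{gather*}
L=\Gamma^{\alpha+1},\qquad B=\Gamma^2,\qquad\omega=\Gamma^{-\alpha-4},\qquad N=\Gamma^{4\alpha+\beta+8},\\
\theta_*=(\Gamma\Theta_0)^{-1},\qquad l=\theta_*^{(\alpha+\beta-1)/2},\qquad t_*=\theta_*^{\alpha-1}/N .
\end{gather*}
The change of variables
\begin{equation}\label{scale}
x=lz,\qquad t=T+t_*\tau,\qquad u=\hat u/N,\qquad\theta=\theta_*\hat\theta
\end{equation}
leaves \eqref{heat} invariant. Set $t_1=T-2d$ and $t_2=T-t_*L$. Since $t_*\le C\Gamma/N$, we have $t_*L\Gamma^{\alpha+1}=o(1)$. In particular $t_2>T-d$ for large $\Gamma$.

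Let $\xi(\tau)$ be smooth and nonincreasing, equal to $\log\Gamma$ near $\tau=-L$ and to $0$ for $\tau\ge-2T_0$, with $|\xi'|\le CL^{-1}\log\Gamma$. We precede the profile by an adiabatic expansion:
\[
\hat\Theta=e^{\xi}\Theta,\qquad\hat U=e^{-c\xi}U\qquad(-L\le\tau<0).
\]
For $|x|\le l$, define
\[
u^2(x,t)=\begin{cases}
N^{-1}\hat U(z,\tau),&t_2\le t<T,\\
u^0(x,t)^{1-\eta(t)}\,u^2(x,t_2)^{\eta(t)},&0\le t<t_2.
\end{cases}
\]
Here $\eta$ is a fixed smooth function with values in $[0,1]$, equal to $0$ for $t\le t_1$ and to $1$ for $t\ge T-d$. The function $u^2$ is smooth.

To meet the boundary conditions we need two corrections. Fix smooth functions $0\le\psi_\pm\le1$, equal to $1$ near $x_\pm$, whose supports are disjoint and do not contain $0$. Call $(w_-,w_+)$ admissible if $w_\pm=0$ on $[0,t_1]$, $w_\pm'$ is H\"older continuous on $[0,T]$, and
\begin{equation}\label{adm}
|w_\pm'|\le W\ \text{ on }[t_1,t_2],\qquad|w_\pm'|\le\Gamma^{\alpha+1}\ \text{ on }[t_2,T].
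\end{equation}
Let $0\le\chi(x)\le1$ be smooth, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge\frac12+\omega$. The specific volume is
\begin{equation}\label{u}
u=\chi u^2+(1-\chi)u^1,\qquad u^1=u^0+\psi_-(x)w_-(t)+\psi_+(x)w_+(t).
\end{equation}
Let $\theta$ be the solution of \eqref{heat} with Neumann conditions and $\theta(\cdot,0)=\theta^0(\cdot,0)$. For $t\le t_1$ we have $u=u^0$, and so $\theta=\theta^0$. The next two lemmas hold uniformly for all admissible pairs.

\begin{lemma}\label{first}
If $d$ is small and then $\Gamma$ is large, $\theta$ exists on $[0,t_2]$ and satisfies $\Lambda^{-1}\le\theta\le\Lambda$ there.
\end{lemma}
\begin{proof}
Take $2dW\le\frac14\min u^0$. Then \eqref{adm} gives
\begin{equation}\label{u1}
\tfrac12\min u^0\le u^1\le2\max u^0\qquad\text{on }\bar\Omega\times[0,T].
\end{equation}
Also $\Gamma^{-C}\le u^2(x,t_2)\le1$. Hence on $[t_1,t_2]$,
\[
u\le C_0,\qquad\frac{|u_t|}{u}+\frac{u_t^2}{u}\le C_0+C(\log\Gamma)^2\,1_{\{|x|\le l\}},
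\]
where $C_0$ depends only on the given solution and $W$, and not on $d$.

Let $H(x)$ be smooth and supported in $|x|\le2l$, with $0\le H\le(\log\Gamma)^3$ and $H=(\log\Gamma)^3$ for $|x|\le l$. Denote its mean by $\bar H$, and set
\[
q=\int_{x_-}^x(\bar H-H)\,dx',\qquad\varphi=\int_{x_-}^xuq\,dx' .
\]
Since $l$ is a constant times a negative power of $\Gamma$, we have $\bar H+|\varphi|+|\varphi_t|=o(1)$. Define
\[
\vartheta_\pm=\left(\lambda_\pm^{1+\beta}\pm(1+\beta)\varphi\right)^{1/(1+\beta)},\qquad\lambda_\pm=\left(2\Lambda_0e^{M(t-t_1)}\right)^{\pm1}.
\]
These functions satisfy the Neumann conditions, and $(\vartheta_\pm^\beta\partial_x\vartheta_\pm/u)_x=\pm(\bar H-H)$. If $e^{2dM}\le2$, they take values in $[\Lambda^{-1},\Lambda]$, and
\[
\pm\PP_u[\vartheta_\pm]\ge cM+\frac H\Lambda-C_1C_0-C(\log\Gamma)^2\,1_{\{|x|\le l\}}-o(1),
\]
where $C_1$ depends only on $\Lambda$ and $\alpha$. Fix $M=(C_1C_0+1)/c$, and then $d$ with $e^{2dM}\le2$. For large $\Gamma$ the right side is positive. Since $\vartheta_-<\theta<\vartheta_+$ at $t=t_1$, the lemma follows from (P3) and (P1).
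\end{proof}

\begin{lemma}\label{second}
If $\Gamma$ is large, $\theta$ exists on $[0,T)$. For $t_2\le t<T$ we have $\theta\le8\Lambda$ and
\begin{gather}
(8\Lambda)^{-1}\hat\Theta\le\hat\theta\le8\Lambda\hat\Theta\qquad\text{for }|z|\le1/4,\label{two}\\
\theta\ge(4\Lambda\Gamma)^{-1}\qquad\text{for }|z|\ge1/4 .\label{low}
\end{gather}
\end{lemma}
\begin{proof}
We work in the variables \eqref{scale}, for $-L\le\tau<0$, and write $\PP=\PP_{\hat u}$. By Lemma \ref{first},
\begin{equation}\label{init}
\Lambda^{-1}\Gamma\Theta_0\le\hat\theta\le\Lambda\Gamma\Theta_0\qquad\text{at }\tau=-L .
\end{equation}
Define a continuous function $\lambda(\tau)$ by $\lambda(-L)=2\Lambda$ and
\[
\frac{\lambda'}{\lambda}=\frac1{4L}\ \text{ for }\tau\le-2T_0,\qquad\frac{\lambda'}{\lambda}=\frac{2(C_*+1)}{c}\ \text{ for }\tau>-2T_0 .
\]
At the corner, the left derivative is the one that enters (P3). By \eqref{s0}, $\lambda\le4\Lambda$.

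Let $\theta_\lambda$ and $\theta_{1/\lambda}$ be given by \eqref{bar} with $\hat\Theta$ in place of $\Theta$. For $|z|\ge1/4$ they equal $\lambda^{\pm1}e^\xi\Theta_0$, and we extend them by this formula to the whole interval.

\emph{Step 1: the slab.} For $|z|\le1/2$ we have $\hat u=\hat U$, and we claim that
\begin{equation}\label{slab}
\PP[\theta_\lambda]\ge\frac{c}{5L},\qquad\PP[\theta_{1/\lambda}]\le-\frac{c}{5L}.
\end{equation}
For $\tau>-2T_0$ this follows from \eqref{res}. For $\tau\le-2T_0$ the barriers are independent of $z$, and $c\hat\Theta_\tau/\hat\Theta+\hat U_\tau/\hat U=0$. So the two expressions equal $\pm c/(4L)$ up to the viscous term, which is at most $C\Gamma^\alpha\xi'^2=o(1/L)$.

\emph{Step 2: the exterior.} By \eqref{u1} and \eqref{adm}, the function $\hat u^1=Nu^1$ satisfies $N/C\le\hat u^1\le CN$ and $|\hat u^1_\tau|\le C\Gamma^{\alpha+2}$. For $1/2\le|z|\le1$ we have $\hat U\le C$ and $\hat U_\tau/\hat U=-c\xi'\ge0$. Since $\hat u$ is a convex combination of $\hat U$ and $\hat u^1$, it follows that for $|z|\ge1/2$,
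\begin{equation}\label{ext}
-E\le\frac{\hat u_\tau}{\hat u}\le-c\xi'+E,\qquad\frac{\hat u_\tau^2}{\hat u}\le C\xi'^2+E,\qquad|\hat u_\tau|\le C\Gamma^{\alpha+2},
\end{equation}
where $E=C\Gamma^{2\alpha+4}/N$. Note that $\Gamma^\alpha(\xi'^2+E)=o(1/L)$.

Hence $\PP[\theta_{1/\lambda}]\le-c/(4L)+E<0$ for $|z|\ge1/2$. By \eqref{init}, \eqref{slab} and (P3), $\hat\theta>\theta_{1/\lambda}$ everywhere. This gives \eqref{low} and the lower bound in \eqref{two}.

For $\vartheta_1\triangleq2\lambda\Gamma\Theta_0$, the bounds \eqref{ext} give
\begin{equation}\label{v1}
\PP[\vartheta_1]\ge\frac{c}{4L}-E-C\Gamma^\alpha(\xi'^2+E)>0\qquad\text{for }|z|\ge1/2 .
\end{equation}

\emph{Step 3: the heat leaking into the slab.} Choose a smooth odd function $q(z)$ on $|z|\le\frac12+2\omega$ such that
\begin{gather*}
q=0\ \text{ on }[0,\tfrac14],\qquad0\le q\le4B\omega\ \text{ and }\ q'\le CB\omega\ \text{ on }[\tfrac14,\tfrac12],\\
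q=B\left(3\omega+\tfrac12-z\right)\ \text{ on }[\tfrac12,\tfrac12+2\omega].
\end{gather*}
Set
\[
\varphi=\int_0^z\hat uq\,dz'\ge0,\qquad\vartheta_2=\left(\theta_\lambda^{1+\beta}+(1+\beta)\varphi\right)^{1/(1+\beta)} .
\]
For $|z|\le1/4$ we have $\vartheta_2=\theta_\lambda$. For $|z|\ge1/4$ we have $\theta_\lambda\ge\Theta_0$, $|\partial_\tau\log\theta_\lambda|\le C$ and $(\vartheta_2^\beta\partial_z\vartheta_2/\hat u)_z=q'$.

On $1/4\le|z|\le1/2$ we have $|\varphi|+|\varphi_\tau|\le CB\omega=o(1/L)$. So \eqref{slab} gives
\[
\PP[\vartheta_2]\ge\frac{c}{5L}-CB\omega>0,\qquad\vartheta_2=(1+o(1))\theta_\lambda<\vartheta_1 .
\]
On $\frac12\le|z|\le\frac12+2\omega$ we have $q'=-B$, and $|\varphi_\tau|\le1$ by \eqref{ext}. At the points of this layer where $\vartheta_2\le\vartheta_1$, we have $\vartheta_2\le C\Gamma$, and therefore
\[
\PP[\vartheta_2]\ge\frac{B}{C\Gamma}-C>0 .
\]
Finally, at $|z|=\frac12+2\omega$ we have $\varphi\ge NB\omega^2/C\ge\Gamma^{\beta+2}/C$. Thus $\vartheta_2>\vartheta_1$ there.

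\emph{Step 4: conclusion.} By \eqref{init}, the inequalities
\[
\hat\theta<\vartheta_1\ \text{ for }|z|\ge\tfrac12,\qquad\hat\theta<\vartheta_2\ \text{ for }|z|\le\tfrac12+2\omega
\]
hold at $\tau=-L$. Consider a first time at which one of them fails. Contact with $\vartheta_1$ cannot occur at $|z|=\frac12$, where $\vartheta_2<\vartheta_1$. Contact with $\vartheta_2$ cannot occur at $|z|=\frac12+2\omega$, where $\vartheta_1<\vartheta_2$. At a contact with $\vartheta_2$ inside the layer we have $\vartheta_2\le\vartheta_1$. So in every case (P3) contradicts \eqref{slab}, \eqref{v1} or Step 3.

Both inequalities therefore persist, and they give the upper bounds in the lemma. Existence on $[0,T)$ follows from (P1).
\end{proof}

\begin{lemma}\label{bc}
For large $\Gamma$ there is an admissible pair such that $u,\theta$ are smooth for $t<T$, and the velocity
\begin{equation}\label{v}
v(x,t)=v^0(x_-,t)+\int_{x_-}^xu_t\,dx'
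\end{equation}
satisfies the same boundary condition as $v^0$. The functions $w_\pm$ have bounded derivatives up to order three. In the stress-free case they belong to $C^\infty[0,T]$.
\end{lemma}
\begin{proof}
In the case \eqref{wall}, take $w_-=0$ and
\begin{equation}\label{w}
w_+(t)\int_\Omega\psi_+\,dx=\int_\Omega\chi(u^0-u^2)\,dx .
\end{equation}
Then $\int_\Omega u\,dx=\int_\Omega u^0\,dx$ is constant, so $v(x_\pm,t)=0$. For $t\le t_2$ we have $|w_+'|\le Cl\log\Gamma\le W$. For $t\ge t_2$, \eqref{vol} gives $|w_+'|\le C+C\theta_*^{1-\alpha}\le C\Gamma^\alpha$. By \eqref{vol} again, $w_+''$ and $w_+'''$ are bounded. So the pair is admissible.

In the case \eqref{free}, the boundary condition reads $u_t=\theta^{1-\alpha}$ at $x_\pm$. Since $(u^0,\theta^0)$ satisfies it, we have to solve
\begin{equation}\label{fix}
w_\pm'(t)=\theta(x_\pm,t)^{1-\alpha}-\theta^0(x_\pm,t)^{1-\alpha}.
\end{equation}
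For every admissible pair, the right side vanishes on $[0,t_1]$ and obeys the bounds \eqref{adm}, by Lemmas \ref{first} and \ref{second}. Now fix $\Gamma$. By (P2), the right side extends to $[0,T]$ with $C^\gamma$ norm at most $K$, where $\gamma\in(0,1/2)$ and $K$ are the same for all admissible pairs.

Let $\mathcal K$ be the set of $(w_-',w_+')$ which come from admissible pairs and have $C^\gamma$ norm at most $K$. It is convex and compact in $C[0,T]^2$, and the right side of \eqref{fix} maps it into itself. This map is continuous. Indeed, along a convergent sequence in $\mathcal K$ the temperatures are compact in $C^{2,1}$ on each $[0,T'']$ with $T''<T$, by (P2), and the limit is identified by uniqueness. The uniform $C^\gamma$ bound then gives convergence of the boundary values on $[0,T]$. Schauder's fixed point theorem yields a solution of \eqref{fix}.

If $w_\pm'\in C^{k+\gamma}[0,T]$, then (P2) near $x_\pm$ gives $\theta(x_\pm,\cdot)\in C^{k+1+\gamma}[0,T]$, and so $w_\pm'\in C^{k+1+\gamma}[0,T]$. Hence $w_\pm$ are smooth. In both cases $u$ is smooth for $t<T$, and then so is $\theta$.
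\end{proof}

\section{Regularity of the force}

We fix $\Gamma$ and the pair given by Lemma \ref{bc}, and constants may now depend on them. Define $v$ by \eqref{v}, and set
\begin{equation}\label{f}
f\triangleq v_t-A\sigma_x .
\end{equation}
Then $(u,v,\theta)$ is a smooth solution on $[0,T)$, and $f=0$ for $t\le t_1$. Near $(z,\tau)=(0,0)$ we have $\hat u=U$ and $\varrho=\max\{|z|,|\tau|^{1/\varepsilon}\}$, and $\hat\theta$ is comparable to $\Theta$ by \eqref{two}.

\begin{lemma}\label{reg}
If $\varrho$ is small and $j+k\ge1$, then
\[
|\partial_z^j\partial_\tau^k\log\hat\theta|\le C_{jk}\,\varrho^{-(1+2\varepsilon)j-8\varepsilon k}.
\]
\end{lemma}
\begin{proof}
Fix a point $(z_1,\tau_1)$, and let $\varrho_1,\Theta_1,U_1,D_1$ be the values of $\varrho,\Theta,U,D$ there. Put $\ell=\varrho_1^{1+2\varepsilon}$. For small $\varrho_1$, \eqref{size} gives
\begin{equation}\label{cyl}
\varrho_1^{8\varepsilon}\le\ell^2/D_1\le\varrho_1^{5\varepsilon/2}.
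\end{equation}
So $\varrho$ is comparable to $\varrho_1$ on the cylinder $|z-z_1|<\ell$, $\tau_1-\ell^2/D_1<\tau\le\tau_1$. Rescale this cylinder to unit size. By \eqref{der} and \eqref{cyl}, every derivative of $\log\Theta$ and $\log U$ is then bounded, uniformly in $(z_1,\tau_1)$. Hence $\bar u=U/U_1$ and $\bar\theta=\hat\theta/\Theta_1$ are bounded above and away from zero, and all derivatives of $\bar u$ are bounded.

In the rescaled variables $(\bar u,\bar\theta)$ solves \eqref{heat}, except that the last term is multiplied by
\[
\Theta_1^{\alpha+\beta-1}\ell^{-2}\le\varrho_1^{(\alpha+\beta-1)a-2-4\varepsilon}\le1 .
\]
The estimates (P2) are uniform in this factor. They bound every derivative of $\log\bar\theta$ at the center of the top of the cylinder. Scaling back and using \eqref{cyl} proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{second} and \eqref{size}, $\theta$ is bounded and \eqref{zero} holds. By \eqref{vol}, $v$, $v_t$ and $v_{tt}$ are bounded. It remains to study $f$ and $u(0,t)$ as $t\to T$.

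Away from the point $(x,t)=(0,T)$, the functions $u$ and $\theta$ are locally bounded above and away from zero, and $u$ is smooth up to $t=T$ except for the terms $\psi_\pm w_\pm$. Since $w_\pm'''$ is bounded, (P2) shows that $f$, $f_x$ and $f_t$ are bounded outside any neighborhood of $(0,T)$.

Near $(0,T)$ we work with $u$ and $\sigma$. Up to constant factors, they are
\begin{equation}\label{terms}
U=\frac{\Theta^\beta}{D}\qquad\text{and}\qquad\hat\theta^\alpha\frac{U_\tau}{U}-\left(\frac{\hat\theta}{\Theta}\right)\Theta^{1-\beta}D ,
\end{equation}
and their derivatives are estimated by Lemmas \ref{prof} and \ref{reg}. By \eqref{f},
\begin{equation}\label{df}
f_x=u_{tt}-A\sigma_{xx},\qquad f_t=v_{tt}-A\sigma_{xt}.
\end{equation}
Write $y_0(t)=y(0,t)$. In both cases below we show that $f_t$ is bounded and that, for some $\gamma\in(0,1)$,
\begin{equation}\label{euler}
|\tilde f_y|=\frac{|f_x|}{u}\le C|y-y_0(t)|^{\gamma-1}.
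\end{equation}
Then $\tilde f$ is H\"older continuous in $y$, uniformly in $t$. It is Lipschitz along particle paths and $v$ is bounded, so it is H\"older continuous in $(y,t)$. Also $\tilde f_t=f_t-v\tilde f_y$ obeys the bound in \eqref{euler}.

\emph{Case 1: $\beta<1$ and $b=1$.} Let $\beta_0=\min\{\beta,1-\beta\}>0$. Since $\alpha>1-\beta$, \eqref{terms} gives
\[
|\partial_x^j\partial_t^ku|+|\partial_x^j\partial_t^k\sigma|\le C_{jk}\exp\big(-\beta_0g(h)+C_{jk}h\big)
\]
for all $j,k\ge0$. As $g(h)\ge h^{3/2}$, the right side tends to zero faster than any power of $\varrho$. So $u$ and $\sigma$, with all their derivatives, tend to zero at $(0,T)$. In particular $u(0,t)\to0$.

It follows that $w_+$ in \eqref{w} is smooth on $[0,T]$. Thus under either boundary condition $u\in C^\infty(\bar\Omega\times[0,T])$. By (P2), $\theta$ is smooth up to $t=T$ for $x\ne0$. Therefore $\sigma\in C^\infty(\bar\Omega\times[0,T])$, and by \eqref{v} and \eqref{f} the same is true of $v$ and $f$.

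Furthermore, near $(0,T)$ we have
\[
u\ge e^{-\beta g(h)-Ch},\qquad|y-y_0|\le e^{-\beta g(h)+Ch},\qquad|f_x|\le e^{-\beta_0g(h)+Ch}.
\]
Hence \eqref{euler} holds for any $0<\gamma<\beta_0/\beta$. This proves (i).

\emph{Case 2: $b=0$.} By \eqref{a}, the numbers
\[
\gamma_1=a\beta-1,\qquad\gamma_2=1-a(\beta-1),\qquad\gamma_0=\min\{\gamma_1,\gamma_2\}
\]
are positive, and $a\alpha>1+\gamma_2$. Below, $K$ denotes constants independent of $\varepsilon$. By Lemma \ref{prof}, $\Theta$ and $D$ equal $\varrho^a$ and $\varrho^2$ up to factors between $\varrho^{K\varepsilon}$ and $\varrho^{-K\varepsilon}$, when $\varrho$ is small. So \eqref{terms} gives $u\ge C^{-1}\varrho^{\gamma_1-1+K\varepsilon}$ and, for $j+k\le2$,
\[
|\partial_x^j\partial_t^ku|\le C\varrho^{\gamma_1-1-j-K\varepsilon},\qquad|\partial_x^j\partial_t^k\sigma|\le C\varrho^{\gamma_2+1-j-K\varepsilon}.
\]
Take $\varepsilon$ small. Then \eqref{f} and \eqref{df} show that $f$ and $f_t$ are bounded, and that $|f_x|\le C\varrho^{\gamma_0-1-K\varepsilon}$. As $\varrho\ge|z|$, the function $f$ extends to a H\"older continuous function on $\bar\Omega\times[0,T]$. Moreover,
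\[
|y-y_0|\le C\varrho^{\gamma_1-K\varepsilon},\qquad\frac{|f_x|}{u}\le C\varrho^{\gamma_0-\gamma_1-K\varepsilon}.
\]
So \eqref{euler} holds for any given $0<\gamma<\gamma_0/\gamma_1$, provided $\varepsilon$ is small enough. This proves the first part of the theorem.

Finally, let $\alpha=\beta>1/2$. Every $a$ slightly larger than $2/(2\alpha-1)$ satisfies \eqref{a}. As $a$ decreases to this value, both $\gamma_1$ and $\gamma_2$ tend to $1/(2\alpha-1)$. We can therefore choose $a$, and then $\varepsilon$, so that \eqref{euler} holds with $\gamma>1-1/p$. This gives the $L^p$ bounds in (ii). If $\alpha\le1$, then $\gamma_1>1/(2\alpha-1)\ge1$, so $u(0,t)\le C\varrho^{\gamma_1-1-K\varepsilon}\to0$ for small $\varepsilon$. The proof is complete. \hfill$\square$

\end{document}
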